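\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bE}{\mathbb E}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\DNb}{\mathcal{DN}_\bullet^S}
\newcommand{\Fo}{\mathscr T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bo}{\mathbf o}
\newcommand{\dTV}{d_{TV}}
\newcommand{\convprob}{\stackrel{(\mathbb P)}{\longrightarrow}}

\title{\bfseries A Short Proof of the Local Weak Limit of\\ Dynamical Inhomogeneous Random Graphs}
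\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sparse inhomogeneous random graph whose edges are resampled over time, with connection kernel $\kappa$ and updating kernel $\beta$. Dort and Jacob proved that, for graphical kernels, it converges locally in probability to the growth-and-segmentation multitype Poisson-Galton-Watson tree $GSMPGW(\kappa,\beta)$. We give a short proof of this theorem in its full generality. A dynamical ball of the limiting tree has an explicit density, and the independence of the edges gives a matching lower bound in the finite graph. Since the limit has mass one, this lower bound suffices. The proof needs no exploration of the graph, no coupling of Markov processes and no approximation by finite-type kernels. The same inequality gives the quantitative coupling of Dort and Jacob, with explicit constants.
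\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

The \textbf{local weak limit} of Benjamini and Schramm \cite{BS}, see also Aldous and Steele \cite{AS}, describes a large sparse graph as seen from a uniformly chosen vertex. For the Erd\H os-R\'enyi graph it is a Poisson-Galton-Watson tree, and for the inhomogeneous random graphs of \cite{BJR07} it is a multitype version of this tree. When the graph changes over time, an infection can travel along edges that are never present together. Dort and Jacob \cite{DJ} therefore introduced a local topology built on space-time paths, and found the limit of dynamical inhomogeneous random graphs in this topology.

The simplest example is \textbf{dynamical percolation} \cite{HPS} on the complete graph with $n$ vertices. Each pair is open with probability $\kappa/n$ and is resampled at rate $1$. The limit $GSPGW(\kappa)$ starts as a Poisson-Galton-Watson tree with mean offspring $\kappa$. Its edges close for good at rate $1$, and every vertex receives at rate $\kappa$ a new child, which carries a fresh Poisson-Galton-Watson tree.

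\begin{prop}[Theorem \ref{thm:main} for dynamical percolation]
The local limit in probability of sparse dynamical percolation is $GSPGW(\kappa)$.
\end{prop}

The proof in \cite{DJ} follows a ball as time runs. For finitely many types, it shows that the ball is a Markov process, computes its transition rates, and compares it with the limit through an intermediate process and two couplings. General kernels are then reached by approximating both the graph and the tree. This suggests the following question.
\begin{center}
\itshape Can the two laws be compared directly, without following the dynamics?
\end{center}
They can, for two reasons. First, the whole history of a ball is fixed by imposing conditions on separate pairs of vertices. These pairs are independent two-state chains, so the resulting density is a product. Second, we only need to bound this density from below, and only on trees. The limit is a probability measure, so a matching lower bound leaves no mass for cycles, overlapping balls or edges that reopen. The resulting inequality, Proposition \ref{prop:key}, holds for every $n$ and also gives a rate.

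\begin{prop}[Theorem \ref{thm:quant} for dynamical percolation]
The dynamical ball of radius $d$ on $[0,t]$ around a uniform vertex can be coupled with that of $GSPGW(\kappa)$, with failure probability at most
\[ 3\,\frac{(1+\kappa+\kappa t)^{2d+1}}{n}\,. \]
\end{prop}

This is the bound of \cite[Proposition 1.2]{DJ}, with $3$ in place of $34$.

\subsection{Relation with other Works}

The model, the topology, the limiting tree and the theorems are due to Dort and Jacob \cite{DJ}. Our contribution is the proof, which uses none of their results. We know of no other proof for general graphical kernels, but several ingredients have clear antecedents.
\begin{itemize}
\item \textit{Explicit probabilities of trees} are a classical tool for static graphs, see \cite{BJR07} and \cite[Chapter 3]{vdH}, where they are combined with finite-type approximation. The closest work in method is that of Bollob\'as, Janson and Riordan \cite{BJR10}. They view the matrix of edge probabilities as a step kernel, and count tree components through integrals that are static analogues of \eqref{eq:f}. The $\mathbb L^1$ convergence of step kernels in Section \ref{sec:general} is essentially their Lemma 1.6. They prove it by finite-type approximation, while we obtain it from Scheff\'e's lemma \cite{Sch}. Our reduction to deterministic types follows their Remark 1.5.
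\item \textit{Couplings without finite-type approximation} were given for static rank-one graphs by Olvera-Cravioto \cite{OC}, who explores the graph alongside a tree with one type per vertex. The function $f_n$ below is the density of a dynamical version of that tree. See also Sturm and Wemheuer \cite{SW} for weighted graphs.
\item \textit{Other dynamical local limits} were developed independently of \cite{DJ} by Milewska, van der Hofstad and Zwart \cite{MHZ1,MHZ2}. They pass through the union graph, with edges marked by their switching times, and treat in particular dynamic random intersection graphs and dynamic Erd\H os-R\'enyi graphs.
\end{itemize}
The passage from two independent roots to convergence in probability is the usual second moment argument, also used in \cite{DJ}. We do not discuss the vertex-updating variant or the application to the contact process given there.

\subsection{Organisation of the Paper}

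Sections \ref{sec:model}, \ref{sec:local} and \ref{sec:tree} recall the definitions of the model, the topology and the limit. Section \ref{sec:results} states the results, and Section \ref{sec:proofs} contains all the proofs. The main theorem is proved in Sections \ref{sec:density} to \ref{sec:general}. Section \ref{sec:finite} is needed only for the rate.

\subsection*{Notations}

We write $V_n=\{1,\dots,n\}$ and $a_+=\max(a,0)$, and we set $0^0=1$. The letters $i,j$ denote elements of $V_n$, and $u,v$ vertices of a forest. The total variation distance between the laws of two random variables is $\dTV$. It is the failure probability of their best coupling. We abbreviate ``with probability tending to $1$ as $n\to\infty$'' by \textit{w.h.p.}

\section{Dynamical Inhomogeneous Random Graphs}\label{sec:model}

Let $S$ be a Polish space with a Borel probability measure $\mu$. (In \cite{DJ} it is compact and ordered, which we will not need.) For each $n$, the vertices of $V_n$ carry \textbf{types} $x_1,\dots,x_n\in S$, which may be random and depend on $n$. We assume that, for the weak topology,
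\begin{equation}\label{eq:types}
\nu_n:=\frac1n\sum_{i\in V_n}\delta_{x_i}\convprob\mu\,.
\end{equation}
Let $\kappa,\beta:S^2\to[0,\infty)$ be symmetric and measurable, and put
\[ p_{ij}=\frac{\kappa(x_i,x_j)}n\wedge1\quad(i\ne j),\qquad p_{ii}=0,\qquad \beta_{ij}=\beta(x_i,x_j)\,. \]
In the \textbf{dynamical inhomogeneous random graph} $G^n=(G^n_t)_{t\ge0}$, the pairs evolve independently given the types. The pair $ij$ is initially open with probability $p_{ij}$, and its state is resampled from the same law at rate $\beta_{ij}$. It is thus a stationary, right-continuous two-state chain, which opens at rate $\beta_{ij}p_{ij}$ and closes at rate $\beta_{ij}(1-p_{ij})$.

\begin{defi}
The kernels $\kappa$ and $\beta$ are \textbf{graphical} if they are continuous at $\mu^{\otimes2}$-almost every point, $\kappa$ and $\kappa\beta$ are $\mu^{\otimes 2}$-integrable, and
\begin{equation}\label{eq:graphical}
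\frac1n\sum_{i,j\in V_n}p_{ij}\convprob\int\kappa\,\de\mu^{\otimes2},\qquad
\frac1n\sum_{i,j\in V_n}\beta_{ij}p_{ij}\convprob\int\kappa\beta\,\de\mu^{\otimes2}\,.
\end{equation}
\end{defi}

\section{Local Convergence for Dynamical Graphs}\label{sec:local}

Let $G=(G_t)_{t\ge0}$ be a dynamical graph with root $o$. A \textbf{space-time path} with $l$ steps, completed by time $t$, consists of vertices $o=v_0,\dots,v_l$ and times $0\le t_1\le\dots\le t_l\le t$ such that $v_{h-1}v_h$ is an edge of $G_{t_h}$ for each $h$. The \textbf{dynamical ball} $G^{[d]}$ is the process whose value at time $t$ is the subgraph of $G_t$ induced by the endpoints of such paths with $l\le d$. With no bound on $l$ we get the \textbf{dynamical component} of $o$, which we denote by $(G,o)$.

An isomorphism of rooted dynamical graphs is a single bijection that preserves the root, and the vertex and edge sets at every time. Let $\DNb$ be the space of locally finite dynamical components with vertex marks in $S$, up to isomorphisms preserving the marks. For us the marks are the types.

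\begin{defi}
A sequence in $\DNb$ \textbf{converges locally} to a limit if, for all $d$, $T$ and $\delta>0$, its balls of radius $d$ on $[0,T]$ are eventually isomorphic to that of the limit, through maps that move each mark by at most $\delta$.
\end{defi}

The switching times must therefore agree exactly, and the topology is not separable. So that expectations make sense, continuous test functions are always understood to be measurable as functions of the marks and switching times.

\begin{defi}
The graphs $G^n$ \textbf{converge locally in probability} to a random element $\Fo$ of $\DNb$ if, for every bounded continuous $h:\DNb\to\mathbb R$,
\[ \frac1n\sum_{i\in V_n}h(G^n,i)\convprob\bE[h(\Fo)]\,. \]
\end{defi}

\section{Growth-and-Segmentation Trees}\label{sec:tree}

In the multitype Poisson-Galton-Watson tree $MPGW(\kappa,x)$, the root has type $x$, and the types of the children of a vertex of type $z$ form a Poisson process with intensity $\kappa(z,y)\mu(\de y)$.

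\begin{defi}
The tree $GSMPGW(\kappa,\beta)$, denoted by $\Fo$, starts as an $MPGW(\kappa,x)$ with $x$ drawn from $\mu$. At each vertex of type $z$, an independent $MPGW(\kappa,y)$ is attached by a new edge at rate $\kappa(z,y)\beta(z,y)\mu(\de y)$. An edge between types $z$ and $y$ is \textbf{segmented} at rate $\beta(z,y)$: it closes for good, and all vertices are kept.
\end{defi}

As in \cite[Section 4]{DJ}, we can read this definition one vertex at a time. The root is born at time $0$. Independently of the others, a vertex of type $z$ born at time $b$ has
\begin{itemize}
\item children born at time $b$, whose types form a Poisson process with intensity $\kappa(z,y)\mu(\de y)$;
\item children born later, whose types and birth times form an independent Poisson process with intensity $\kappa(z,y)\beta(z,y)\mu(\de y)\ind{t>b}\,\de t$.
\end{itemize}
The edge to a child of type $y$ is open from the birth of that child, for an independent exponential time of rate $\beta(z,y)$. A vertex is reached by a space-time path as soon as it is born, so $\Fo^{[d]}$ consists of the generations $0,\dots,d$.

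\section{Main Results}\label{sec:results}

The four statements below are Theorems 5.1 to 5.4 of \cite{DJ}, the last one in a sharper form. In the first three we assume \eqref{eq:types} and that the kernels are graphical. The roots $\bo_1,\dots,\bo_k$ are independent uniform vertices of $V_n$, independent of $G^n$, and $\Fo^1,\dots,\Fo^k$ are independent copies of $GSMPGW(\kappa,\beta)$.

\begin{thm}[Local convergence in probability]\label{thm:main}
The marked dynamical graphs $G^n$ converge locally in probability to $GSMPGW(\kappa,\beta)$.
\end{thm}

\begin{thm}[Joint convergence of components]\label{thm:joint}
For every $k$, the tuple $((G^n,\bo_l))_{l\le k}$ converges in distribution to $(\Fo^l)_{l\le k}$ in $(\DNb)^k$.
\end{thm}

\begin{thm}[Coupling of balls]\label{thm:coupling}
Fix $k$, $d$, $T$ and $\delta>0$. There are couplings under which, w.h.p., for every $l\le k$, the balls of radius $d$ on $[0,T]$ of $(G^n,\bo_l)$ and $\Fo^l$ are isomorphic through a map that moves each mark by less than $\delta$.
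\end{thm}

\begin{thm}[Quantitative coupling for finite-type kernels]\label{thm:quant}
Let $S$ be finite, condition on the types, and put $\lambda=1+\max_{x,y}\kappa(x,y)(1+\beta(x,y)T)$. For all $n$, $k$, $d$ and $T$, the marked balls of radius $d$ on $[0,T]$ of $(G^n,\bo_l)$ and $\Fo^l$, $l\le k$, can be coupled to coincide outside an event of probability at most
\begin{equation}\label{eq:rate}
k(k+2)\,\frac{\lambda^{2d+1}}n+k\lambda^{d}\sum_{z\in S}\big|\nu_n(z)-\mu(z)\big|\,.
\end{equation}
\end{thm}

With $c=k(k+2)(1+\max\kappa(1+\beta))$, the quantity \eqref{eq:rate} is at most
\[ \frac{(c(1+T))^{2d+1}}n+(c(1+T))^{d+1}\sum_{z\in S}|\nu_n(z)-\mu(z)|\,, \]
which is the bound in \cite{DJ}. There $k$ is fixed and the constant is written $c(\kappa,\beta)$. Some dependence on $k$ is unavoidable: if $\nu_n\neq\mu$, the laws $\nu_n^{\otimes k}$ and $\mu^{\otimes k}$ of the root types become singular as $k\to\infty$.

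\subsection*{Sketch of Proofs}

We couple a type drawn from $\mu$ with a uniform vertex of $V_n$, so that the graph and the tree are described by kernels on the same space. The limiting balls then have a product density $f$. The balls of $G^n$ have density at least $(1-\eps_n)_+f_n$, where $f_n$ is the same product for the kernels of the graph and $\eps_n$ is an explicit error. The graphical conditions give $f_n\to f$ and $\eps_n\to0$, and dominated convergence concludes. For finitely many types, we get the rate by taking the expectation of the error.

Besides elementary measure theory, we use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:poisson} The points of a Poisson process with finite intensity $\eta$, listed in uniformly random order, have law $\sum_{c\ge0}e^{-|\eta|}\eta^{\otimes c}/c!$, where $|\eta|$ is the total mass \cite[Section 3.2]{LP}.
\item\label{F:skorokhod} If $\nu_n\to\mu$ weakly on a Polish space, there are random variables $X_n\sim\nu_n$ and $X\sim\mu$ on one probability space with $X_n\to X$ almost surely \cite[Theorem 6.7]{Bil}.
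\item\label{F:scheffe} If $0\le h_n\to h$ in measure and $\int h_n\to\int h<\infty$, then $h_n\to h$ in $\mathbb L^1$ \cite{Sch}. This is dominated convergence, since $|h_n-h|=2(h-h_n)_++h_n-h$.
\end{enumerate}

\section{Proofs of Main Results}\label{sec:proofs}

Fix $k$, $d$, $T$ and a countable Borel partition of $S$ into \textbf{cells}. Let $\bB_n$ be the $k$-tuple of balls of radius $d$ on $[0,T]$ around $\bo_1,\dots,\bo_k$, each taken up to isomorphism, with every mark replaced by its cell. Define $\bB$ in the same way from $\Fo^1,\dots,\Fo^k$. These objects are described by finitely many cells and times, so they lie in a standard Borel space. Our aim is to bound $\dTV(\bB_n,\bB)$.

In Sections \ref{sec:density} and \ref{sec:lower} the types are deterministic. We are also given a probability space $(\Omega,\rho)$, to be chosen later, carrying a variable $X$ with law $\mu$ and a variable $I_n$ uniform on $V_n$. We regard $\kappa$ and $\beta$ as kernels on $\Omega$ by composing with $X$, and we define
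\[ \kappa_n(\omega,\omega')=n\,p_{I_n(\omega)I_n(\omega')},\qquad \beta_n(\omega,\omega')=\beta_{I_n(\omega)I_n(\omega')}\,. \]

\subsection{The Density of the Limit}\label{sec:density}

Let $F$ be a finite ordered forest made of $k$ rooted trees of height at most $d$. Write $F^\circ$ for its vertices at height less than $d$, and $F^*$ for its non-root vertices. Let $c_u$ be the number of children of $u$, and $\bar v$ the parent of $v$.

A \textbf{timing} $\tau$ of $F$ gives the roots the birth time $0$. It gives each $v\in F^*$ a birth time $b_v\in[b_{\bar v},T]$ and a segmentation time $s_v\in(b_v,T]\cup\{\infty\}$. It describes $k$ dynamical trees on $[0,T]$, in which $v$ is present from time $b_v$ and the edge $\bar vv$ is open on $[b_v,s_v)$. On timings we use the finite measure
\[ \de\tau=\prod_{v\in F^*}\Big(\delta_{b_{\bar v}}(\de b_v)+\ind{b_{\bar v}<b_v\le T}\,\de b_v\Big)\Big(\ind{b_v<s_v\le T}\,\de s_v+\delta_\infty(\de s_v)\Big)\,. \]

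A \textbf{record} is a triple $(F,\tau,(\omega_v)_{v\in F})$ with $\omega_v\in\Omega$. Let $M$ be the measure on records that equals $\big(\prod_u c_u!\big)^{-1}\de\tau\otimes\rho^{\otimes F}$ on each shape $F$. Let $\Phi$ send a record to the $k$-tuple of its dynamical trees, up to isomorphism, with $v$ marked by the cell of $X(\omega_v)$.

For $v\in F^*$, write $\kappa_v$ and $\beta_v$ for the values of the kernels at $(\omega_{\bar v},\omega_v)$, and put
\[ \ell_v=s_v\wedge T-b_v,\qquad J_v=\ind{b_v>b_{\bar v}}+\ind{s_v\le T}\,. \]
Finally, define
\begin{equation}\label{eq:f}
\begin{gathered}
f=\prod_{u\in F^\circ}e^{-\Lambda(\omega_u,b_u)}\prod_{v\in F^*}\kappa_v\,\beta_v^{J_v}e^{-\beta_v\ell_v},\\
\text{where}\quad \Lambda(\omega,b)=\int\kappa(\omega,\omega')\big(1+\beta(\omega,\omega')(T-b)\big)\rho(\de\omega')\,.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:density}
The measure $fM$ is a probability measure, and its image under $\Phi$ is the law of $\bB$.
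\end{lem}

\begin{proof}
Build $k$ independent trees as in Section \ref{sec:tree}, with $(\Omega,\rho)$ in place of $(S,\mu)$. Applying $X$ to their types gives $\Fo^1,\dots,\Fo^k$. Keep the vertices of height at most $d$ born by time $T$, and set $s_v=\infty$ for the edges still open at time $T$.

For $u\in F^\circ$, the triples $(\omega_v,b_v,s_v)$ of the children of $u$ form a Poisson process. Its intensity with respect to $\rho$ and the factor of $\de\tau$ indexed by $v$ is $\kappa_v\beta_v^{J_v}e^{-\beta_v\ell_v}$. Indeed, a late birth and a segmentation each contribute a factor $\beta_v$, and the exponential is the probability that the edge lasts for a time $\ell_v$. The total mass is $\Lambda(\omega_u,b_u)$. It is almost surely finite, because $\kappa$ and $\kappa\beta$ are integrable and all intensities are absolutely continuous with respect to $\rho$. Order the children of each vertex uniformly at random and apply \ref{F:poisson}, generation by generation. The resulting record has law $fM$.
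\end{proof}

\subsection{A Lower Bound in the Finite Graph}\label{sec:lower}

Let $f_n$ and $\Lambda_n$ be given by \eqref{eq:f} with $\kappa_n,\beta_n$ in place of $\kappa,\beta$. In a record, call $i_v=I_n(\omega_v)$ the \textbf{label} of $v$. The record is \textbf{faithful} if its labels are distinct and, for each $v$, the types $x_{i_v}$ and $X(\omega_v)$ lie in the same cell. Put
\begin{equation}\label{eq:eps}
\eps_n=\ind{\text{not faithful}}+\sum_{u\in F^\circ}\sum_{j\in V_n}p_{i_uj}^2+\sum_{\{u,v\}\subset F}p_{i_ui_v}\big(2+\beta_{i_ui_v}T\big)\,,
\end{equation}
where the last sum is over unordered pairs of distinct vertices.

\begin{prop}\label{prop:key}
For every $n$,
\begin{equation}\label{eq:key}
\dTV(\bB_n,\bB)\le\int\big(f-(1-\eps_n)_+f_n\big)_+\,\de M\,.
\end{equation}
\end{prop}

\begin{proof}
Fix $F$ and distinct labels $(i_v)_{v\in F}$, and identify each $v$ with its label. Consider the event that, for some timing $\tau$,
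\begin{enumerate}[label=(\alph*)]
\item the roots of $F$ are $\bo_1,\dots,\bo_k$;
\item for $v\in F^*$, within the window $[b_{\bar v},T]$, the pair $\bar vv$ is open exactly on $[b_v,s_v)$;
\item every other pair of vertices of $F$ is closed throughout $[0,T]$;
\item for $u\in F^\circ$ and $j\in V_n\setminus F$, the pair $uj$ is closed throughout $[b_u,T]$.
\end{enumerate}
The timing is then unique, as (b) determines it from the roots outwards.

\smallskip
\emph{On this event the balls are the dynamical trees described by $(F,\tau)$.}
Each $v$ is reached from its root at time $b_v$, by crossing the edges of its ancestral line at their birth times. Conversely, suppose that a space-time path is at $u\in F^\circ$ at a time $t\in[b_u,T]$. By (b)--(d), it can only step to the parent of $u$, or to a child $v$ with $b_v\le t$. By induction, a path with at most $d$ steps stays in the tree of its root and visits each $v$ no earlier than $b_v$. So the balls have the announced vertex sets, and (b) and (c) give their edges.

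\smallskip
\emph{The density of $\tau$ on this event.}
Condition (a) has probability $n^{-k}$. The pairs in (b)--(d) are distinct, hence independent. The window in which a pair is observed starts at a time determined by other pairs, namely tree edges closer to the root. Conditionally on these, the pair is a stationary two-state chain in a fixed window. The density is therefore a product over pairs. In each factor below, $p$ and $\beta$ are the parameters of the pair concerned.

A pair in (b) either starts open, which gives a factor $p$, or starts closed and opens, which gives $(1-p)\beta p$. If it closes, this gives a further $\beta(1-p)$. Including the holding times, it contributes
\[ p\,\big(\beta(1-p)\big)^{J_v}e^{-\beta(1-p)\ell_v-\beta p(T-b_{\bar v}-\ell_v)}\ \ge\ \frac1n\,(np)\,\beta^{J_v}e^{-\beta\ell_v}\cdot\big(1-p(2+\beta T)\big)_+\,. \]
A pair in (c) contributes
\[ (1-p)e^{-\beta pT}\ \ge\ \big(1-p(2+\beta T)\big)_+\,. \]
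Since $(1+p)e^{-p}\le1$, a pair in (d) contributes
\[ (1-p)e^{-\beta p(T-b_u)}\ \ge\ e^{-p(1+\beta(T-b_u))}\,(1-p^2)\,. \]
For any $\omega_u$ with label $u$ we have $\sum_{j\in V_n}p_{uj}(1+\beta_{uj}(T-b_u))=\Lambda_n(\omega_u,b_u)$. Multiply the bounds and use $\prod(1-a_l)_+\ge(1-\sum a_l)_+$ for $a_l\ge0$. The density with respect to $\de\tau$ is then at least
\begin{equation}\label{eq:lower}
n^{-|F|}\,(1-\eps_n)_+\,f_n\,,
\end{equation}
evaluated at any record with this shape, this timing and these labels.

\smallskip
\emph{Comparison.}
When the balls are disjoint dynamical trees of the above form, order the children of each vertex uniformly at random. This produces a single shape, labelling and timing, and each ordering has probability $(\prod_uc_u!)^{-1}$. Moreover, $n^{-|F|}$ is the $\rho^{\otimes F}$-probability of any prescribed labels. The function $(1-\eps_n)_+$ vanishes except on faithful records, where $\Phi$ assigns the same cells as the graph does. Summing \eqref{eq:lower} over shapes and labels, we find that the law of $\bB_n$ is at least the image of $(1-\eps_n)_+f_nM$ under $\Phi$.

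By Lemma \ref{lem:density}, the laws of $\bB_n$ and $\bB$ therefore both dominate the image of $\min(f,(1-\eps_n)_+f_n)M$. Their distance is at most one minus the mass of this measure. Since $\int f\,\de M=1$, this is \eqref{eq:key}.
\end{proof}

\subsection{General Graphical Kernels}\label{sec:general}

\begin{prop}\label{prop:tv}
Assume \eqref{eq:types}, that the kernels are graphical, and that every cell has a $\mu$-null boundary. Then $\dTV(\bB_n,\bB)\to0$.
\end{prop}

\begin{proof}
Suppose first that the types are deterministic. Take $X_n\to X$ as in \ref{F:skorokhod}. Enlarging the space, let $I_n$ be uniform among the vertices of type $X_n$. Then $I_n$ is uniform on $V_n$, and $x_{I_n}\to X$ almost surely.

The kernels are almost everywhere continuous, and the set $\{I_n(\omega)=I_n(\omega')\}$ has measure $1/n$. Hence $\kappa_n\to\kappa$ and $\beta_n\to\beta$ in $\rho^{\otimes2}$-measure. The conditions \eqref{eq:graphical} say precisely that $\int\kappa_n\to\int\kappa$ and $\int\kappa_n\beta_n\to\int\kappa\beta$. By \ref{F:scheffe}, $\kappa_n\to\kappa$ and $\kappa_n\beta_n\to\kappa\beta$ in $\mathbb L^1(\rho^{\otimes2})$. It follows that
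\begin{gather*}
\int\sup_{0\le b\le T}|\Lambda_n(\omega,b)-\Lambda(\omega,b)|\,\rho(\de\omega)\le\|\kappa_n-\kappa\|_1+T\|\kappa_n\beta_n-\kappa\beta\|_1\longrightarrow0\,,\\
\int\sum_{j\in V_n}p_{I_n(\omega)j}^2\,\rho(\de\omega)=\int\kappa_n\frac{\kappa_n}n\,\de\rho^{\otimes2}\le\|\kappa_n-\kappa\|_1+\int\kappa\,\frac{\kappa_n}n\,\de\rho^{\otimes2}\longrightarrow0\,.
\end{gather*}
The last limit is by dominated convergence, as $\kappa_n/n\le1$ and $\kappa_n/n\to0$ in measure.

Now fix a shape $F$, on which $M$ is a finite measure. The convergence of the kernels and the first limit give $f_n\to f$ in measure. The three terms of \eqref{eq:eps} also tend to $0$ in measure. For the first, $X$ is almost surely interior to its cell, and two given labels agree with probability $1/n$. The second is handled by the second limit. The third is a finite sum of values of $\kappa_n(2+\beta_nT)/n$. The integrand in \eqref{eq:key} thus tends to $0$ in measure on each shape. It is bounded by the integrable function $f$, so its integral tends to $0$.

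The argument applies equally along any subsequence. If the types are random, every subsequence has a further one along which \eqref{eq:types} and \eqref{eq:graphical} hold almost surely. Along it, the total variation distance given the types tends to $0$ almost surely. So does its expectation, which bounds $\dTV(\bB_n,\bB)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Cover $S$ by countably many open balls of radius less than $\delta/3$ with $\mu$-null boundaries, and take successive differences as cells. By Proposition \ref{prop:tv}, there are couplings with $\bB_n=\bB$ w.h.p. Two marks in the same cell are at distance less than $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
Let $r_n\to\infty$ be integers growing so slowly that the couplings with $d=T=r_n$ and $\delta=1/r_n$ succeed w.h.p. Using conditional laws, extend these couplings to the whole graphs and trees, and realise them all with the same $\Fo^1,\dots,\Fo^k$. By the Borel-Cantelli lemma, every subsequence has a further one along which almost surely only finitely many couplings fail. A ball determines all balls of smaller radius on shorter time intervals. Hence, along this subsequence, $(G^n,\bo_l)\to\Fo^l$ locally for each $l$, almost surely. Bounded convergence concludes.
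\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H_n=\frac1n\sum_ih(G^n,i)$. Theorem \ref{thm:joint} with $k=1$ and $k=2$ gives
\[ \bE[H_n]=\bE[h(G^n,\bo_1)]\to\bE[h(\Fo)],\qquad \bE[H_n^2]=\bE[h(G^n,\bo_1)h(G^n,\bo_2)]\to\bE[h(\Fo)]^2\,. \]
So $H_n\to\bE[h(\Fo)]$ in $\mathbb L^2$, and hence in probability.
\end{proof}

\begin{rem}
The proof is unchanged if $G^n$ is built from kernels $\kappa^{(n)},\beta^{(n)}$ that depend on $n$. It suffices that \eqref{eq:graphical} holds and that, for almost every $(x,y)$, their values at $(y_n,y_n')$ tend to $\kappa(x,y)$ and $\beta(x,y)$ whenever $(y_n,y_n')\to(x,y)$.
\end{rem}

\subsection{The Rate for Finite-Type Kernels}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Put $a=\lambda-1$ and $\theta=\frac12\sum_z|\nu_n(z)-\mu(z)|$. We may assume $\lambda\le n$, since otherwise \eqref{eq:rate} exceeds $1$. Then $p_{ij}=\kappa(x_i,x_j)/n$ for $i\ne j$. Take the points of $S$ as cells, and choose $(X,I_n)$ with $\rho(x_{I_n}\ne X)=\theta$, by a maximal coupling.

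On a faithful record, the edge factors of $f_n$ and $f$ are equal, and $\Lambda_n(\omega_u,b_u)\le\Lambda(\omega_u,b_u)+a\theta$. Thus $(1-\eps_n)_+f_n\ge(1-\eps_n-a\theta|F^\circ|)f$. This also holds on the other records, where $\eps_n\ge1$. Since $p_{ij}(1+\beta_{ij}T)\le a/n$, Proposition \ref{prop:key} gives
\begin{equation}\label{eq:expect}
\dTV(\bB_n,\bB)\le\bE\left[\ind{\text{not faithful}}+\Big(a\theta+\frac{a^2}n\Big)|F^\circ|+\frac{2a}n\binom{|F|}2\right],
\end{equation}
where the record has law $fM$.

Under this law, the points $\omega_v$ of the children of any vertex form a Poisson process with intensity at most $a\rho$. By adding independent points, we embed the forest in $k$ independent Galton-Watson trees with Poisson$(a)$ offspring, whose vertices carry i.i.d.\ points of law $\rho$. Let $Z_h$ be their total number of vertices at height at most $h$, with $Z_{-1}=0$. Given the generations up to $h\ge0$, the increment $Z_{h+1}-Z_h$ is Poisson with mean at most $aZ_h$. Hence $\bE[Z_h]\le k\lambda^h$, and
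\[ \bE[Z_{h+1}(Z_{h+1}+1)]\le\bE[\lambda^2Z_h^2+(1+2a)Z_h]\le\lambda^2\,\bE[Z_h(Z_h+1)]\,, \]
so that $\bE\binom{Z_d}2\le\frac12k(k+1)\lambda^{2d}$.

In the larger forest, each vertex has $x_{I_n}\neq X$ with probability $\theta$, and each pair shares a label with probability $1/n$. The right side of \eqref{eq:expect} is therefore at most
\[ \theta\,\bE[Z_d]+\Big(a\theta+\frac{a^2}n\Big)\bE[Z_{d-1}]+\frac{1+2a}n\,\bE\binom{Z_d}2\ \le\ 2k\lambda^d\theta+\frac{k\lambda^{d+1}+k(k+1)\lambda^{2d+1}}n\,. \]
This is at most \eqref{eq:rate}, and a maximal coupling of $\bB_n$ and $\bB$ finishes the proof.
\end{proof}

\end{document}
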